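# An elementary proof of Zucker's structure theorem for maximally highly proximal flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zucker proved that a maximally highly proximal flow of a Polish group has a comeager orbit if and only if it has a compatibility point with dense orbit, if and only if it is the Samuel compactification of a coset space. We give a short proof of the full theorem from the definitions. A single nested-sets lemma both produces the comeager orbit and identifies the flow. The method also gives a short proof of Zucker's reflection theorem, valid for all minimal flows.

## 1. Introduction

### Definitions and statement

Let $G$ be a Polish group. Fix a countable dense set $D\subseteq G$ containing $1$, and a compatible left-invariant metric $d\le 1$. Put $U_r=\{g:d(1,g)<r\}$, so that $U_r^{-1}=U_r$, $U_rU_s\subseteq U_{r+s}$ and $U_2=G$.

A *flow* is a nonempty compact Hausdorff space $X$ with a continuous right action of $G$. It is *maximally highly proximal* (MHP) if
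$$\overline A\subseteq \operatorname{int}\overline{AU_\varepsilon}\qquad\text{for all open }A\subseteq X\text{ and all }\varepsilon>0 .$$
Following [13, Definition 4.3], put
$$\partial(x,y)=\inf\{r>0: y\in\overline{AU_r}\text{ for every open }A\ni x\}\in[0,\infty],$$
and write $x(r)=\{y:\partial(x,y)<r\}$. A point $x$ is a *compatibility point* if every ball $x(r)$ is a neighborhood of $x$. Topological terms refer to the compact topology unless $\partial$ is mentioned.

For a closed subgroup $H\le G$, give $H\backslash G$ the quotient metric, whose balls are the sets $HgU_r$. The *Samuel compactification* $\mathrm{Sa}(H\backslash G)$ is the compactification of $H\backslash G$ whose continuous functions restrict to exactly the bounded uniformly continuous functions. It is a flow with the following defining universal property: if $H$ fixes a point $x$ of a flow $X$, then $Hg\mapsto xg$ extends to a continuous equivariant map $\mathrm{Sa}(H\backslash G)\to X$.

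**Theorem A** (Zucker [13, Theorem 5.5]). *For an MHP flow $X$, the following are equivalent.*

1. *$X$ has a compatibility point with dense orbit.*
2. *The set $Y$ of compatibility points is comeager, Polish, and contains a point with dense orbit.*
3. *$X$ has a comeager orbit.*
4. *$X\cong\mathrm{Sa}(H\backslash G)$ for some closed subgroup $H\le G$.*

*The last clause of (2) can be replaced by "$G$ acts topologically transitively on $Y$".*

### Previous work

Theorem A extends results on metrizable universal minimal flows due to Melleray, Nguyen Van Thé and Tsankov [11] and to Ben Yaacov, Melleray and Tsankov [6]. In Zucker's proof, each implication has its own prerequisites.

- **(1)⇒(2)** uses the theorem that the topometric space $(X,\partial)$ is adequate [13, Theorem 4.8].
- **(2)⇒(3)** uses Rosendal's criterion [6, Proposition 3.2], whose proof applies the topological zero–one law to orbits.
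- **(3)⇒(4)** uses the universal highly proximal extension, constructed from near ultrafilters in [12]. It also uses Effros's theorem [8] for non-metrizable spaces. That version is justified in [2, Fact 2.5] by the Baire property of analytic sets in Hausdorff spaces, through Nikodym's theorem on the Souslin operation.
- **(4)⇒(1)** uses a dual formula for $\partial$ [13, Corollary 4.7], which rests on Ben Yaacov's Lipschitz version of Urysohn's lemma [5].

Basso and Tsankov [2, Proposition 2.7] give another derivation of (3)⇒(4), again from Effros's theorem and the universal highly proximal extension. Le Boudec and Tsankov [10] construct that extension using Riesz spaces. Basso and Zucker [3] develop the near-ultrafilter theory and Rosendal's criterion for general topological groups.

### What is new

The contribution of this paper is a proof of Theorem A that assumes none of these prerequisites. It needs no near ultrafilters, highly proximal extensions, adequacy, Lipschitz functions, analytic sets or zero–one law. The uses of Rosendal's criterion and Effros's theorem are reduced to one elementary statement, Lemma 2, which is proved directly.

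Besides basic point-set topology, we use only the Baire category theorem and the fact that a $G_\delta$ subset of a complete metric space is completely metrizable [9, Theorem 3.11]. Sections 2 and 3 contain the entire proof.

The MHP hypothesis enters exactly twice, both times in Section 3. As a result, we can remove it from Zucker's reflection theorem [13, Theorem 8.1].

**Theorem B.** *Every minimal flow with all orbits meager has a metrizable factor with all orbits meager.*

In particular, the example asked for in [13, Question 8.5] does not exist.

Several steps adapt known ideas, and all of them are proved here in full. Lemma 2 is a two-sided form of the successive approximation used in open mapping theorems (compare [1, 7]). The first half of Lemma 1 is the usual first step towards Effros's theorem. Proposition 3 is a variant of Rosendal's criterion, and its category step adapts the one in [6]. The triangle inequality for $\partial$ is from [13], and the completeness argument is from [4].

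## 2. Comeager orbits in arbitrary flows

In this section $X$ is any flow. For $E\subseteq X$ write $E^*=\operatorname{int}\overline E$.

Let $R_r$ be the closure in $X\times X$ of $\{(x,xu):x\in X,\ u\in U_r\}$. These sets are symmetric and increase with $r$. By definition of the product topology,
$$(x,y)\in R_r\iff y\in\overline{AU_r}\ \text{ for every open }A\ni x .$$
Hence $\partial(x,y)=\inf\{r:(x,y)\in R_r\}$. In particular, $\partial$ is symmetric and vanishes on the diagonal, and the sets $\{\partial\le r\}=\bigcap_{s>r}R_s$ are closed. Moreover,
$$\text{every neighborhood $N$ of $x$ contains a ball }x(r).\tag{2.1}$$
Indeed, regularity of $X$ and continuity of the action give an open $A\ni x$ and $r>0$ with $\overline{AU_r}\subseteq N$.

We use two kinds of points.

Call $x$ **small** if for every $r>0$ it has an open neighborhood $W$ with $W\times W\subseteq R_r$. Small points are clearly compatibility points. They form a $G_\delta$ set, since the condition is open for each $r=1/n$. This set is invariant, since translation by $g$ maps $R_s$ into $R_r$ whenever $g^{-1}U_sg\subseteq U_r$.

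Call $x$ **nearly open** if $x\in(xU_r)^*$ for every $r>0$. For such a point,
$$xP\subseteq (xP)^*\qquad\text{for every open }P\subseteq G.\tag{2.2}$$
Indeed, if $g\in P$, then $x\in(xPg^{-1})^*$, and we translate by $g$.

**Lemma 1.** *A point with non-meager orbit is nearly open, and a nearly open point is small.*

*Proof.* If $xG=\bigcup_{g\in D}xU_rg$ is non-meager, then $(xU_r)^*$ is nonempty, so it contains a point $xu$ with $u\in U_r$. Thus $x\in(xU_ru^{-1})^*\subseteq(xU_{2r})^*$.

For the second claim, the closed set $R_{2r}$ contains $xU_r\times xU_r$, so it contains $(xU_r)^*\times(xU_r)^*$. ∎

**Lemma 2.** *Let $x,y$ be nearly open and let $P,Q\subseteq G$ be open. If $xP$ meets $\overline{yQ}$, then $xP$ meets $yQ$.*

*Proof.* Call a pair $(P',Q')$ of open subsets of $G$ *linked* if $(xP')^*\cap(yQ')^*\neq\emptyset$. The pair $(P,Q)$ is linked: by (2.2), the open set $(xP)^*$ meets $\overline{yQ}$, so it meets $yQ\subseteq(yQ)^*$.

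Linked pairs can be shrunk. If $(P',Q')$ is linked, then $(xP')^*\cap(yQ')^*$ is a nonempty open subset of $\overline{xP'}$, so it contains a point $xg$ with $g\in P'$. By (2.2), the pair $(P'',Q')$ is linked for *every* open $P''\ni g$. The same applies to the second coordinate.

Fix a complete compatible metric on $G$, not necessarily invariant. Starting from $(P_0,Q_0)=(P,Q)$ and shrinking the two coordinates in turn, we obtain linked pairs $(P_n,Q_n)$ with $\overline{P_{n+1}}\subseteq P_n$, $\overline{Q_{n+1}}\subseteq Q_n$, and diameters tending to $0$. By completeness there are $g\in\bigcap_nP_n$ and $h\in\bigcap_nQ_n$.

If $xg\ne yh$, these points have disjoint closed neighborhoods. For large $n$ those neighborhoods contain $xP_n$ and $yQ_n$ respectively, so $(P_n,Q_n)$ is not linked, a contradiction. Hence $xg=yh$. ∎

**Proposition 3.** *For any flow $X$, the following are equivalent.*

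- *(a) Some orbit is comeager.*
- *(b) Some nearly open point has dense orbit.*
- *(c) Some small point has dense orbit.*

*Proof.* A comeager subset of a compact Hausdorff space is dense and non-meager, so Lemma 1 gives (a)⇒(b)⇒(c).

Let $p$ be small with dense orbit. By (2.1), the sets $W_n=\operatorname{int}p(1/n)$ form a neighborhood base at $p$. Since $pD$ is dense, every nonempty open set contains a member of the countable family
$$\mathcal B=\{W_ng:n\ge1,\ g\in D\}.$$

The small points form a $G_\delta$ set containing $pG$, so they are comeager. Remove from this set the boundaries of the open sets $BU_r$, for $B\in\mathcal B$ and rational $r>0$. These boundaries are nowhere dense, so the remaining set $C$ is comeager. For $x\in C$ and such $B$ and $r$,
$$x\in\overline{BU_r}\ \Longrightarrow\ x\in BU_r\ \Longrightarrow\ xU_r\cap B\ne\emptyset.\tag{2.3}$$

Every $x\in C$ has dense orbit. Indeed, $BU_2=BG\supseteq pG$ is dense, so by (2.3) $xG$ meets every $B\in\mathcal B$.

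Every $x\in C$ is nearly open. Given a rational $r>0$, take an open $W\ni x$ with $W\times W\subseteq R_r$. If $B\in\mathcal B$ and $B\subseteq W$, then $(b,x)\in R_r$ for any $b\in B$, so $x\in\overline{BU_r}$. By (2.3), $xU_r$ meets every such $B$. Thus $W\subseteq\overline{xU_r}$.

By Lemma 2 with $P=Q=G$, the orbits of any two points of $C$ meet. So $C$ lies in a single orbit, which proves (a). ∎

## 3. Proof of Theorem A

Let $X$ be MHP.

**(1)⇔(3).** We first check the triangle inequality. Suppose $\partial(x,y)<r$ and $\partial(y,z)<s$. Let $A\ni x$ be open and let $\varepsilon>0$. Since $y\in\overline{AU_r}$, the MHP property shows that the open set $B=(AU_{r+\varepsilon})^*$ contains $y$. Hence
$$z\in\overline{BU_s}\subseteq\overline{AU_{r+s+\varepsilon}},$$
and so $\partial(x,z)\le r+s$.

It follows that $x(r)\times x(r)\subseteq R_{2r}$, so every compatibility point is small. Thus $Y$ is exactly the set of small points, and (1)⇔(3) is Proposition 3.

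**(1)⇔(2).** Clearly (2) implies (1). Conversely, let $p\in Y$ have dense orbit. The set $Y$ is an invariant $G_\delta$, so it contains the countable dense set $pD$. Hence it is comeager and separable.

By (2.1) and the triangle inequality, $\min(\partial,1)$ is a metric on $X$ whose topology refines the compact one. This metric is complete. Indeed, a Cauchy sequence $(x_n)$ has a cluster point $x$ in the compact topology. If $\partial(x_m,x_n)\le r$ for all $m,n\ge N$, then $\partial(x_m,x)\le r$ for all $m\ge N$, because $\{\partial\le r\}$ is closed.

The set $Y$ is also $G_\delta$ in the finer topology, so it is completely metrizable in that topology. The two topologies agree on $Y$, by the definition of a compatibility point. So $Y$ is Polish, and (2) holds.

For the alternative form of (2), a dense orbit in $Y$ clearly gives topological transitivity. Conversely, suppose $Y$ is comeager, Polish and topologically transitive. The sets $VG$, for nonempty $V$ in a countable base of $Y$, are open and dense in $Y$. By Baire's theorem they have a common point. Its orbit is dense in $Y$, hence in $X$.

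**(4)⇒(3).** Let $x$ be the point $H$ of $\mathrm{Sa}(H\backslash G)$. Its orbit $H\backslash G$ is dense. The ball $xU_r$ is open in this dense subspace, so its closure is a neighborhood of $x$. Thus $x$ is nearly open, and Proposition 3 applies.

**(3)⇒(4).** By Proposition 3, there is a nearly open point $x$ with dense orbit. Let $H$ be its stabilizer, and let $\pi:\mathrm{Sa}(H\backslash G)\to X$ be the continuous equivariant map with $\pi(Hg)=xg$. Its image is closed and dense, so $\pi$ is onto. By compactness, it remains to show that $\pi$ is injective.

Suppose $a\ne b$ and $\pi(a)=\pi(b)=z$. Take a continuous real function $f$ on $\mathrm{Sa}(H\backslash G)$ with $f(a)=0$ and $f(b)=3$, and define open sets
$$P=\{g\in G:f(Hg)<1\},\qquad Q=\{g\in G:f(Hg)>2\}.$$
Since $H\backslash G$ is dense and $\pi$ is continuous, $z\in\overline{xP}\cap\overline{xQ}$. Since $f$ is uniformly continuous on $H\backslash G$, there is $\varepsilon>0$ such that $f(Hg)<2$ for all $g\in PU_\varepsilon$. As $H$ is the stabilizer of $x$, this gives
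$$xQ\cap xPU_\varepsilon=\emptyset .$$
By Lemma 2, $xQ$ is then disjoint from $\overline{xPU_\varepsilon}$.

On the other hand, the open set $A=(xP)^*$ satisfies $\overline A=\overline{xP}$ by (2.2). The MHP property gives
$$z\in\overline A\subseteq(AU_\varepsilon)^*\subseteq(xPU_\varepsilon)^* .$$
So $z$ has a neighborhood disjoint from $xQ$. This contradicts $z\in\overline{xQ}$, and completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Let $X$ be a minimal flow with all orbits meager. Fix $x_0\in X$. The set $E=x_0D$ is countable and dense. We build a metrizable factor that preserves the relations $R_r$ on $E$.

Consider the triples $(a,b,r)\in E\times E\times\mathbb Q_{>0}$ with $(a,b)\notin R_r(X)$. For each one, choose open sets $A\ni a$ and $B\ni b$ with $AU_r\cap B=\emptyset$. By Urysohn's lemma, we may shrink them so that each has the form $\{f>0\}$ for a continuous $f:X\to[0,1]$. Let $\mathcal F$ be the countable set of all these functions, and put
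$$\pi(x)=(f(xg))_{f\in\mathcal F,\,g\in D},\qquad Z=\pi(X)\subseteq[0,1]^{\mathcal F\times D}.$$

If $\pi(x)=\pi(y)$, then by continuity $f(xg)=f(yg)$ for all $f\in\mathcal F$ and all $g\in G$. So $\pi(x)g=\pi(xg)$ defines an action on $Z$. This action is continuous because $\pi\times\mathrm{id}_G$ is a closed surjection, hence a quotient map. Thus $Z$ is a metrizable factor of $X$.

Since $1\in D$, each chosen pair $A,B$ is the preimage of a pair of open sets $A',B'\subseteq Z$. By equivariance and surjectivity, $A'U_r\cap B'=\emptyset$. Therefore
$$(\pi(a),\pi(b))\in R_r(Z)\ \Longrightarrow\ (a,b)\in R_r(X)\qquad(a,b\in E,\ r\in\mathbb Q_{>0}).\tag{4.1}$$

Suppose some point $\pi(p)$ has non-meager orbit in $Z$. By Lemma 1 it is small. Given a rational $r>0$, take an open $W\ni\pi(p)$ with $W\times W\subseteq R_r(Z)$, and let $V=\pi^{-1}(W)$. By (4.1), the closed set $R_r(X)$ contains $(V\cap E)\times(V\cap E)$, so it contains $V\times V$.

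Thus $p$ is small, and its orbit is dense by minimality. By Proposition 3, $X$ has a comeager orbit, contrary to assumption. So all orbits of $Z$ are meager. ∎
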